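\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\XX}{\mathcal X}
\newcommand{\Sch}{\mathcal S}
\newcommand{\cc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Analyticity of multi-point functions of SLE]{Analyticity of the Multi-Point Green's
Functions and Passage Probabilities of SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

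\begin{abstract}
We show that for every $\kappa\in(0,8)$ and every $n$ the Green's function
$$
 G(z_1,\dots,z_n)=\lim_{r\to0}r^{-n(1-\kappa/8)}\,
 \PP\big[\dist(z_j,\gamma)\le r\text{ for all }j\big]
$$
of a chordal $\mathrm{SLE}_\kappa$ curve $\gamma$ is a real analytic function of the
distinct interior points $z_j$. The same holds for its ordered version and for the
probability that $\gamma$ passes each point on a prescribed side. Rezaei and Zhan
\cite{RZ2} had constructed $G$ and shown that it is H\"older continuous.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Schramm--Loewner evolution $\mathrm{SLE}_\kappa$ describes the scaling limit of
loop-erased random walk and of the interfaces in critical percolation and in the critical
Ising model. Its basic correlation functions are the probability that the curve passes
given points on given sides and the normalized probability that it passes through them.
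Conformal field theory treats both as correlations of primary fields and thus predicts that
they are real analytic as long as the points stay apart. Their definition through a random
fractal gives no hint of such regularity. The purpose of this article is to prove the
prediction.

For one point there are explicit formulas, due to Schramm \cite{Sch} for the passage
probability and to Rohde and Schramm \cite{RS} and Lawler and Rezaei \cite{LR} for the
Green's function. Beliaev and Johansson Viklund \cite{BV} proved a formula of Simmons and
Cardy for the two-point passage probability at $\kappa=8/3$. Lawler and Werness \cite{LW}
constructed the two-point Green's function, and Rezaei and Zhan \cite{RZ2} showed that the
$n$-point function exists and is locally H\"older continuous. For conformal loop ensembles,
expansions in conformal blocks were recently obtained for four points on the sphere
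\cite{CJSWZ}.

The known route to higher regularity uses that these functions give local martingales and
hence solve a second order equation. H\"ormander's theorem then leads to $C^\infty$
regularity, see Dub\'edat \cite{Dub} and Karrila and Viitasaari \cite{KV}. It does not lead
to analyticity, as the heat equation shows. For partition functions of multiple SLE one has
an equation for each variable, and the sum of these equations is elliptic
\cite[Appendix B]{HW}. For interior points there is only one such equation, and its
principal part has rank one in $2n$ variables. As far as we know, analyticity of the
functions considered here was available only in explicitly solved cases.

We now state the result. Fix $\kappa\in(0,8)$, put $\Delta=1-\kappa/8$, and let $\gamma$ be
chordal $\mathrm{SLE}_\kappa$ from $0$ to $\infty$ in the upper half-plane $\HH$. Let
$\XX_n\subset\R^{2n}$ be the set of $n$-tuples $z=(z_1,\dots,z_n)$ of distinct points of
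$\HH$. If $\sigma_j$ is the first time at which $\gamma$ meets the closed disc
$\ol B(z_j,r_j)$, the ordered and the unordered Green's function are
$$
 \widehat G(z)=\lim_{r_1,\dots,r_n\to0}
 \frac{\PP[\sigma_1<\dots<\sigma_n<\infty]}{(r_1\cdots r_n)^{\Delta}},
 \qquad
 G(z)=\sum_{\pi\in S_n}\widehat G(z_{\pi(1)},\dots,z_{\pi(n)}).
$$
The curve passes to the left of $w\in\HH\setminus\gamma$ if the loop in
$\ol\HH\cup\{\infty\}$ formed by $\gamma$ and the positive real axis winds around $w$, and
to the right otherwise. Prescribe a side for each index $j$ and let $\Pi(z)$ be the
probability that $\gamma$ passes every $z_j$ on its prescribed side.

\begin{theorem}\label{thm:main}
For all $\kappa\in(0,8)$, all $n\ge1$ and every choice of sides, the functions $\Pi$,
$\widehat G$ and $G$ are real analytic on $\XX_n$.
\end{theorem}

By conformal covariance the theorem carries over to every simply connected domain. As
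$\XX_n$ is connected, each of these functions is determined by its Taylor series at a single
configuration.

The proof does not use the differential equation. We move the points by changing the complex
structure in $M$ small discs, each of which accounts for a displacement of order $1/M$. If
the curve avoids one of the discs, the change made there only multiplies its law by a density
which is holomorphic in the size of the change. On the other hand, each disc that the curve
visits costs a small factor in probability. Hence mixed differences with respect to many
discs are exponentially small, and this yields exponentially good approximations by
holomorphic functions.

Several ingredients have a history. Deforming a surface in a small disc is Schiffer's
interior variation. The density comes from the restriction martingale of Lawler, Schramm and
Werner \cite{LSW}; see \cite{Law2} for multiply connected domains and \cite{FW,Dub,SW,BJ} for
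infinitesimal deformations. That bounds on differences of high order force analyticity is an
idea of Beurling \cite{Beu}, and the passage from exponential approximation to analyticity
goes back to Bernstein. What is new here is to distribute one deformation over arbitrarily
many discs, with estimates that lose only a constant factor per disc.

Section \ref{sec:prelim} contains a criterion for analyticity and the facts on SLE and on
quasiconformal maps that we need. In Section \ref{sec:discs} we bound the probability of
visiting many discs, and in Section \ref{sec:essential} we derive the main estimate. We prove
Theorem \ref{thm:main} first for $\Pi$ in Section \ref{sec:proof1}, where no
renormalization is involved. Section \ref{sec:proof2} adds the approximation argument needed
for the Green's functions.

\section{Preliminaries}\label{sec:prelim}

\subsection{A Criterion for Analyticity}

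Let $x_0\in\R^k$ and let $\Omega$ be a neighborhood of $(x_0,0)$ in $\C^k\times\C^k$. We call
a family of pairs of holomorphic maps $\Phi:\Omega\to\C^k$, $J:\Omega\to\C$
\emph{admissible} if each $\Phi$ is real at real points, $\Phi(x,0)=x$, and
$$
 \sup_\Omega|\Phi|,\qquad \sup_\Omega|J|,\qquad \|\partial_\tau\Phi(x_0,0)^{-1}\|
$$
are bounded uniformly over the family. Here $\tau$ denotes the second variable.

\begin{lemma}\label{lem:criterion}
Fix an admissible family, and let $F$ be a bounded Borel function on an open subset of $\R^k$
which contains $x$ and all $\Phi(x,\tau)$ for real $(x,\tau)\in\Omega$. Suppose that for
every square number $M$ there are finitely many pairs $(\Phi_l,J_l)$ in the family and
numbers $a_l$ with $\sum_l|a_l|\le3^M$ such that
\begin{equation}\label{eq:criterion}
 \Big|F(x)-\sum_l a_lJ_l(x,\tau)F(\Phi_l(x,\tau))\Big|\le Ce^{-M}
\end{equation}
for all real $(x,\tau)\in\Omega$, with $C$ independent of $M$. Then $F$ is real analytic near
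$x_0$.
\end{lemma}

\begin{proof}
All constants in this proof are uniform over the family. By Cauchy's estimates and the inverse
function theorem, there are a ball $\Omega'\subset\Omega$ about $(x_0,0)$ and $\delta>0$ such
that $(x,\tau)\mapsto(x,\Phi_l(x,\tau))$ is injective on $\Omega'$, the inverse of its
differential is bounded there, and its image contains
$\{|x-x_0|<2\delta,\ |y-x_0|<2\delta\}$. On this set write the inverse as
$(x,\Theta_l(x,y))$. At real points $\Theta_l$ is real and $\det\partial_y\Theta_l$ has a
constant sign $\epsilon_l$. Choose $\delta'\in(0,\delta)$ such that $|x-x_0|<\delta'$ and
$|\tau|<\delta'$ imply $(x,\tau)\in\Omega'$ and $|\Phi_l(x,\tau)-x_0|<\delta$.

Let $p(\tau)=(\lambda/\pi)^{k/2}\exp(-\lambda\sum_i\tau_i^2)$ with $\lambda=6M/\delta'^2$. On
$\R^k$ this is a probability density which gives mass at most $2^{k/2}e^{-3M}$ to
$\{|\tau|\ge\delta'\}$. Put
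$$
 F_M(x)=\sum_l a_l\epsilon_l\int_{\{y\in\R^k:\,|y-x_0|<\delta\}}
 F(y)\,J_l(x,\Theta_l)\,p(\Theta_l)\,\det\partial_y\Theta_l\;dy,
$$
where $\Theta_l=\Theta_l(x,y)$. This function is holomorphic in the complex ball
$|x-x_0|<\delta'$ and bounded there by $e^{CM}$. For real $x$ we substitute
$y=\Phi_l(x,\tau)$. The new domain of integration contains $\{|\tau|<\delta'\}$, so that by
\eqref{eq:criterion}
$$
 F_M(x)=\int_{|\tau|<\delta'}\sum_l a_lJ_lF(\Phi_l)\,p\,d\tau+O(3^Me^{-3M})=F(x)+O(e^{-M}).
$$
Thus $F_{(N+1)^2}-F_{N^2}$ is bounded by $e^{CN^2}$ on the complex ball and by $Ce^{-N^2}$ at
its real points. We apply the two-constants theorem on half-discs in the lines
$\zeta\mapsto x+\zeta\xi$ with $x,\xi$ real and $|\xi|=1$. It gives the bound $Ce^{-N^2/2}$
on a complex neighborhood of $x_0$ that does not depend on $N$. There $F_{N^2}$ converges
uniformly to a holomorphic extension of $F$.
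\end{proof}

\subsection{Known Estimates for SLE}

We refer to \cite{Law1} for the Loewner equation. A \emph{Loewner curve} $\eta$ is a curve
from $0$ to $\infty$ in $\ol\HH$ such that, in a suitable parametrization, the conformal maps
$g_t(w)=w+o(1)$ from the unbounded component $H_t$ of $\HH\setminus\eta[0,t]$ onto $\HH$ solve
$\partial_tg_t=2/(g_t-W_t)$ with a continuous real function $W$. Let $T_w$ be the first time
with $w\notin H_t$. For $t<T_w$ we write
$$
 Z_t=g_t(w)-W_t,\qquad \theta_t=\arg Z_t,\qquad v_t=\frac{\im Z_t}{|Z_t|^2},\qquad
 \Upsilon_t=\frac{\im Z_t}{|g_t'(w)|}.
$$
Then $1/\Upsilon_t$ is the density of the hyperbolic metric of $H_t$, and by Koebe's theorem
$\Upsilon_t(w)/\dist(w,\partial H_t)\in[\frac12,2]$. Let $\Gamma_t$ be the Green's function of
the Laplacian in $H_t$, with singularity $-\log|w-w'|$. The Loewner equation gives
\begin{equation}\label{eq:flow}
 \partial_t\log\Upsilon_t(w)=-4v_t(w)^2,\qquad
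 \partial_t\Gamma_t(w,w')=-4v_t(w)v_t(w').
\end{equation}

The curve $\gamma$ is the Loewner curve with $W_t=\sqrt\kappa B_t$, where $B$ is a standard
Brownian motion. For $\kappa\le4$ it is simple and stays in $\HH$ after time $0$. For
$\kappa\in(4,8)$ it hits both half-axes at arbitrarily large times. In both cases it tends to
$\infty$ \cite{RS}. With $\alpha=8/\kappa-1>0$ one has
\begin{equation}\label{eq:onepoint}
 \PP[\dist(w,\gamma)\le\varepsilon\im w]\le C\varepsilon^\Delta,\qquad
 \PP[\dist(x,\gamma)\le\varepsilon|x|]\le C\varepsilon^\alpha
\end{equation}
for $w\in\HH$, $x\in\R\setminus\{0\}$ and $\varepsilon>0$; see \cite{Bef,AK} or
\cite[Theorem 1.1]{RZ1}. The following result of Rezaei and Zhan is used only in Section
\ref{sec:proof2}. We state their explicit bound in the form it takes on compact sets.

\begin{theorem}[{\cite[Theorem 4.1]{RZ2}}]\label{thm:RZ}
There is $\beta=\beta(\kappa,n)\in(0,1)$ such that, uniformly for $z$ in a compact subset of
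$\XX_n$ and for sufficiently small $r_1,\dots,r_n$, the function $\widehat G(z)$ is bounded
and
$$
 (r_1\cdots r_n)^{-\Delta}\,\PP[\sigma_1<\dots<\sigma_n<\infty]
 =\widehat G(z)+O\big(\max\nolimits_jr_j^\beta\big).
$$
\end{theorem}

\subsection{An Estimate for the Schwarzian}

Let $\mu$ be measurable on $\C$, with compact support and $|\mu|\le\frac12$. Its
\emph{principal solution} $f^\mu$ is the quasiconformal homeomorphism of $\C$ with
$\bar\partial f=\mu\,\partial f$ and $f(z)=z+O(1/z)$ at infinity. We use the following facts
from \cite[Chapters 3 and 5]{AIM}.
\begin{itemize}
\item[(Q1)] One has $f^\mu(z)=z+\frac1\pi\int\frac{\omega(w)}{z-w}\,dA(w)$, where
$\omega=\mu(1+\mathcal B\omega)$ and the Beurling transform $\mathcal B$ is an isometry of
$L^2(\C)$.
\item[(Q2)] If $\mu$ depends linearly on finitely many complex parameters, then $f^\mu(z)$ is
holomorphic in them.
\item[(Q3)] The maps $f^\mu$ with $\mu$ supported in a fixed compact set form a compact family
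under locally uniform convergence.
\item[(Q4)] There is an increasing function $\vartheta$ with $\vartheta(0+)=0$ such that every
$f=f^\mu$ satisfies
$\frac{|f(z)-f(w)|}{|f(z')-f(w)|}\le\vartheta\big(\frac{|z-w|}{|z'-w|}\big)$ for distinct
$z,z',w$.
\end{itemize}
If $\mu$ is supported in $\HH$, we put $\mu^*(z)=\ol{\mu(\bar z)}$ and
$$
 \psi_\mu=f^{\mu+\mu^*}-f^{\mu+\mu^*}(0).
$$
This map preserves $\HH$, fixes $0$ and $\infty$, and is conformal near $\R\cup\{\infty\}$.
Since Loewner curves are characterized by a topological local growth property, $\psi_\mu$ and
its inverse map Loewner curves to Loewner curves.

We write $\Sch h=h'''/h'-\frac32(h''/h')^2$ for the Schwarzian derivative.

\begin{lemma}\label{lem:schwarzian}
If $|\mu|\le\frac12$ is supported in a compact set $E$ and $x\notin E$, then
$$
 |\Sch f^\mu(x)|\le\frac6\pi\int_E\frac{dA(z)}{|z-x|^4}.
$$
\end{lemma}

\begin{proof}
Let $h=f^\mu$. A Taylor expansion shows that
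$$
 f(\zeta):=\frac{h'(x)}{h(x+1/\zeta)-h(x)}+\frac{h''(x)}{2h'(x)}
 =\zeta-\frac{\Sch h(x)}{6\zeta}+O(\zeta^{-2}).
$$
So $f$ is a principal solution whose coefficient is bounded by $\frac12$ and supported in
$E'=\{1/(z-x):z\in E\}$. By (Q1) the function $\omega=\bar\partial f$ satisfies
$\|\omega\|_2\le\frac12(|E'|^{1/2}+\|\omega\|_2)$, hence $\|\omega\|_2\le|E'|^{1/2}$. It
follows that $\frac16|\Sch h(x)|=\frac1\pi|\int\omega\,dA|\le\frac1\pi|E'|$, and $|E'|$ is the
integral in the statement.
\end{proof}

\section{The Probability of Visiting Many Discs}\label{sec:discs}

The multi-point bounds in \cite{RZ1} contain a constant whose dependence on the number of
points is not specified. We need a cruder bound which is uniform in this number.

\begin{proposition}\label{prop:discs}
For every $q\in(0,1)$ there is $\delta=\delta(\kappa,q)>0$ such that for all $m$ and all
pairwise disjoint discs $B(w_i,R_i)\subset\HH$, $1\le i\le m$,
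$$
 \PP\big[\gamma\text{ meets }\ol B(w_i,\delta R_i)\text{ for every }i\big]\le q^m.
$$
\end{proposition}

\subsection{The Case $\kappa\le4$}

As in the coupling of SLE with the free field \cite{SS}, we control cross variations by the
decrease of $\Gamma_t$. Let $\tau_i$ be the first time at which $\gamma$ meets
$\ol B(w_i,R_i/4)$, and put
$$
 u_i(t)=\one_{\{\tau_i\le t\}}v_t(w_i),\qquad U_t=\sum_i\int_0^tu_i^2\,ds.
$$
We claim that
\begin{equation}\label{eq:cross}
 \sum_{i\ne j}\int_0^\infty u_iu_j\,dt\le Cm
\end{equation}
with an absolute constant $C$. Fix $j$ with $\tau_j<\infty$, let $D=H_{\tau_j}$, and consider
an index $i\ne j$ with $\tau_i\le\tau_j$. By \eqref{eq:flow} the integral of $u_iu_j$ is at
most $\frac14\Gamma_{\tau_j}(w_j,w_i)$. Let $z\in D$ with $|z-w_i|=R_i/2$. Since
$\dist(w_i,\partial D)\le R_i/4$, Koebe's growth theorem gives $\Gamma_{\tau_j}(z,w_i)\le C$.
Moreover, a planar Brownian motion from $z$ leaves $D$ inside $B(w_i,R_i)$ with probability at
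least $1/C$. Indeed, it does so whenever it makes a loop around $w_i$ before leaving the
annulus $R_i/4<|\cdot-w_i|<R_i$. The maximum principle in $D\setminus\ol B(w_i,R_i/2)$ now
shows that $\Gamma_{\tau_j}(w_j,w_i)$ is at most $C^2$ times the harmonic measure of
$\partial D\cap B(w_i,R_i)$ seen from $w_j$. These sets are disjoint, so the sum over $i$ is
bounded. This proves \eqref{eq:cross}.

By It\^o's formula $d\theta=(\kappa-4)v^2\cot\theta\,dt+\sqrt\kappa\,v\,dB$, and therefore
$$
 d\big(\theta(\pi-\theta)\big)=\big((\kappa-4)(\pi-2\theta)\cot\theta-\kappa\big)v^2\,dt
 +\sqrt\kappa(\pi-2\theta)v\,dB.
$$
For $\kappa\le4$ the drift is at most $-\kappa v^2$. We integrate this at $w_i$ from time
$\tau_i$ on and sum over $i$ to get
$$
 \kappa U_t\le\frac{\pi^2m}4+N_t,\qquad
 N_t=\sqrt\kappa\int_0^t\sum_i\big(\pi-2\theta_s(w_i)\big)u_i(s)\,dB_s.
$$
By \eqref{eq:cross}, $\langle N\rangle_t\le\kappa\pi^2(U_t+Cm)$. Since
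$\exp(\pi^{-2}N_t-\frac12\pi^{-4}\langle N\rangle_t)$ is a supermartingale, we obtain
$$
 \EE\exp\Big(\frac{\kappa}{2\pi^2}U_\infty\Big)\le C^m.
$$
If $\gamma$ meets $\ol B(w_i,\delta R_i)$, then after time $\tau_i$ the quantity
$\Upsilon_t(w_i)$ drops from at least $R_i/8$ to at most $2\delta R_i$. By \eqref{eq:flow},
the event in the proposition thus implies $U_\infty\ge\frac m4\log\frac1{16\delta}$. Its
probability is at most $\big(C(16\delta)^{\kappa/(8\pi^2)}\big)^m$, which is at most $q^m$ for
small $\delta$. \qed

\subsection{The Case $4<\kappa<8$}

Here we use that a curve which approaches a point has a good chance to swallow it before doing
anything elsewhere.

\begin{lemma}\label{lem:trial}
There is $\lambda=\lambda(\kappa)>1$ with the following property. Let $w\in\HH$, let
$0<r<\im w$, and let $\sigma$ be the first time at which $\gamma$ meets $\ol B(w,r)$. On
$\{\sigma<\infty\}$, the conditional probability given $\gamma[0,\sigma]$ that
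\begin{equation}\label{eq:success}
 \gamma[\sigma,\max(\sigma,T_w)]\subset\{z:r/\lambda<|z-w|<\lambda r\}
\end{equation}
is at least $\frac12$.
\end{lemma}

\begin{proof}
We may assume $\sigma<T_w$. Let $f(z)=g_\sigma^{-1}(W_\sigma+|Z_\sigma(w)|z)$, extended
continuously to $\ol\HH$. Then $|f^{-1}(w)|=1$, and the future of $\gamma$ is $f(\gamma^*)$
for an independent $\mathrm{SLE}_\kappa$ curve $\gamma^*$. Let $T_*$ be the exit time of
$\gamma^*$ from $B(0,R)$. It suffices to choose $R$ and then $\lambda$ so that each of the
following events has probability at least $\frac56$:
\begin{itemize}
\item[(a)] $\gamma^*[0,T_*]$ disconnects $\ol B(0,1)\cap\HH$ from $\infty$ in $\HH$,
\item[(b)] $f(\gamma^*)$ does not meet $\ol B(w,r/\lambda)$,
\item[(c)] $f(\gamma^*[0,T_*])\subset B(w,\lambda r)$.
\end{itemize}
After its last visit to $\ol B(0,2)$ the curve $\gamma^*$ still hits both half-axes. This gives
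(a) for some $R=R(\kappa)>1$. By the Schwarz lemma, $f^{-1}(\ol B(w,r/\lambda))$ has hyperbolic
diameter $O(1/\lambda)$ in $\HH$. So (b) follows from \eqref{eq:onepoint} for large $\lambda$.

For (c) put $\Lambda=\log\lambda$ and $u=\min\big(\Lambda,\log^+(|f-w|/r)\big)$. By conformal
invariance, the Dirichlet energy of $u$ is at most $2\pi\Lambda$. Koebe's theorem gives
$|f'(z)|\im z\le2(|f(z)-w|+r)$, hence
\begin{equation}\label{eq:bloch}
 |\nabla u(z)|\le4/\im z.
\end{equation}
Furthermore, $u$ vanishes on the preimage of the segment from $w$ to $\gamma(\sigma)$. This is
a curve from the unit circle to $0$, because $f$ maps $\R\setminus\{0\}$ into
$\gamma[0,\sigma)\cup\R$, which does not contain $\gamma(\sigma)$.

We now use the logarithm to regard $u$ and $\gamma^*$ as living on the strip
$\R\times[0,\pi]$. Let $\mathcal Q_0$ consist of the squares $[\pi k,\pi(k+1)]\times[0,\pi]$
with $k\in\mathbb Z$ and $\pi k\le\log R$. Let $\mathcal Q_j$ consist of their dyadic
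subsquares of side $\pi2^{-j}$ which touch the boundary of the strip. Write $u_Q$ for the mean
and $\mathcal E(Q)$ for the energy of $u$ on $Q$. Every vertical segment in the left half of
the strip contains a zero of $u$. Together with Poincar\'e's inequality this yields
$u_Q\le C_R\sqrt\Lambda$ for $Q\in\mathcal Q_0$.

A point $\zeta$ of the open strip with $\re\zeta\le\log R$ lies in a chain
$Q_0\supset\dots\supset Q_N$ with $Q_j\in\mathcal Q_j$, such that its distance to the boundary
of the strip is at least half the side of $Q_N$. By \eqref{eq:bloch}, $u$ is Lipschitz for the
hyperbolic metric. The mean over $Q_N$ of the hyperbolic distance to $\zeta$ is bounded, so
$|u(\zeta)-u_{Q_N}|\le C$. Poincar\'e's inequality gives
$|u_{Q_{j+1}}-u_{Q_j}|\le C\mathcal E(Q_j)^{1/2}$. The times at which $\gamma^*$ is in the
interior are dense, and we conclude that
$$
 \sup_{t\le T_*}u(\gamma^*(t))\le C+C_R\sqrt\Lambda
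 +C\sum_{j\ge0}\Big(\sum_{Q\in\mathcal Q_j}
 \one_{\{\gamma^*\cap Q\ne\emptyset\}}\mathcal E(Q)\Big)^{1/2}.
$$
By \eqref{eq:onepoint}, $\gamma^*$ meets a given $Q\in\mathcal Q_j$ with probability at most
$C2^{-\alpha j}$. Hence the right-hand side has expectation at most $C_R(1+\sqrt\Lambda)$. If
(c) fails, the left-hand side equals $\Lambda$. By Markov's inequality this has probability at
most $\frac16$ for large $\lambda$.
\end{proof}

To prove Proposition \ref{prop:discs}, choose $L\in\mathbb N$ with $2^{-L}\le q$ and put
$\delta=\lambda^{-L-1}$. For $1\le i\le m$ and $1\le l\le L$, we start a trial when $\gamma$
first meets $\ol B(w_i,R_i\lambda^{-l})$. It succeeds if \eqref{eq:success} holds with $w=w_i$
and $r=R_i\lambda^{-l}$. In that case $\ol B(w_i,\delta R_i)$ is disconnected from $\infty$
without being hit, and it is never visited. On the event of the proposition, therefore, all
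$mL$ trials start and fail.

The outcome of a trial is known once $\gamma$ has left the corresponding open annulus, and no
other trial can start inside this annulus. Applying Lemma \ref{lem:trial} at the successive
starting times, we get the bound $2^{-mL}\le q^m$. \qed

\section{The Essential Estimate for Mixed Differences}\label{sec:essential}

From now on we write
$$
 b=\frac{6-\kappa}{2\kappa},\qquad \cc=\frac{(6-\kappa)(3\kappa-8)}{2\kappa}.
$$

\subsection{Deformations Which the Curve Avoids}

Let $K_1,\dots,K_m\subset\HH$ be disjoint closed Jordan domains with union $K$, and let
$\mu_i$ be a bounded measurable function supported in $K_i$. Let $\eta$ be a Loewner curve
that does not meet $K$. At each time, $K_i$ is either contained in $H_t$ or disjoint from it.
In the first case we define $\mu_{i,t}$, supported in $g_t(K_i)$, by
$\mu_{i,t}\circ g_t=\mu_i\,g_t'/\ol{g_t'}$, and call it the transport of $\mu_i$ by $g_t$. In
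the second case we put $\mu_{i,t}=0$. For $s\in\C^m$ with $|s_i|\,\|\mu_i\|_\infty\le\frac12$,
let $h_{t,s}$ be the principal solution for $\sum_is_i(\mu_{i,t}+\mu_{i,t}^*)$, and set
$$
 I(\eta;s)=\int_0^\infty\Sch h_{t,s}(W_t)\,dt.
$$

\begin{lemma}\label{lem:action}
Let $O_i\subset\HH$ be domains with $K_i\subset O_i$ which $\eta$ does not meet. Then
$I(\eta;s)$ converges absolutely, is holomorphic in $s$, and satisfies
$$
 |I(\eta;s)|\le\frac3{2\pi}\sum_i\area_{O_i}(K_i),
$$
where $\area_{O_i}$ is the hyperbolic area in $O_i$ for curvature $-1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:schwarzian}, a change of variables and \eqref{eq:flow},
$$
 |\Sch h_{t,s}(W_t)|\le\frac{12}\pi\int_{K\cap H_t}\frac{|g_t'(w)|^2}{|Z_t(w)|^4}\,dA(w)
 =\frac3{2\pi}\int_{K\cap H_t}\partial_t\big(\Upsilon_t(w)^{-2}\big)\,dA(w).
$$
For $w\in K_i$ and $t<T_w$ we have $O_i\subset H_t$, so $1/\Upsilon_t(w)$ is at most the
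hyperbolic density of $O_i$ at $w$. Integration in $t$ gives the bound. As the majorant does
not depend on $s$, holomorphy follows from (Q2).
\end{proof}

Now let $s$ be real, let $\psi=\psi_\mu$ with $\mu=\sum_is_i\mu_i$, and let $\tilde g_t$ be the
normalized conformal map of $\psi(H_t)$ onto $\HH$. Comparing Beltrami coefficients, we see
that $h_{t,s}$ differs from
$$
 h_t:=\tilde g_t\circ\psi\circ g_t^{-1}
$$
by an additive constant. In this case we also write $I_\psi(\eta)$ for $I(\eta;s)$.

\begin{proposition}\label{prop:density}
Let $X$ be a bounded measurable function of a curve which vanishes on curves that meet $K$.
Then
$$
 \psi'(0)^b\,\EE\big[X(\psi^{-1}\gamma)\big]=\EE\big[X(\gamma)\,e^{-\cc I_\psi(\gamma)/6}\big].
$$
\end{proposition}

\begin{proof}
We first treat $m=1$. Let $\PP^\psi$ be the law of $\psi^{-1}\gamma$ and let
$T=\min_{w\in K}T_w\in(0,\infty]$. For $t<T$ the map $\psi$ is conformal near
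$\ol{\HH}\setminus H_t$, so the computation of \cite[Section 5]{LSW} and
\cite[Section 4.6]{Law1} applies. It says that the image of the curve under $\psi$ has driving
function $\tilde W_t=h_t(W_t)$ and capacity time $\tilde t=\int_0^th_u'(W_u)^2du$. It also
gives, under $\PP$,
$$
 d\tilde W_t=h_t'(W_t)\,dW_t-\kappa b\,h_t''(W_t)\,dt,\qquad
 \frac{dY_t}{Y_t}=b\,\frac{h_t''(W_t)}{h_t'(W_t)}\,dW_t,
$$
where
$$
 Y_t=h_t'(W_t)^b\exp\Big(-\frac\cc6\int_0^t\Sch h_u(W_u)\,du\Big).
$$
Let $t_k$ be the minimum of $k$ and the first time with $\min_K\im g_t\le1/k$. Then
$t_k\uparrow T$. Up to time $t_k$ the set $g_t(K)$ stays in a fixed compact subset of $\HH$,
so $Y$ is bounded by (Q3). By Girsanov's theorem, weighting with $Y_{t_k}/Y_0$ removes the
drift of $\tilde W$. Hence $Y_{t_k}/Y_0$ is the density of $\PP^\psi$ with respect to $\PP$
for the curve stopped at $t_k$.

Next we show that
\begin{equation}\label{eq:limit}
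 h_t'(W_t)\to1\quad\text{as }t\uparrow T
\end{equation}
for every Loewner curve $\eta$ avoiding $K$. Fix $w\in K$, so that $T=T_w$. As $t\uparrow T$,
the arc $\eta(t,T)$ shrinks to a point other than $w$ or moves off to $\infty$. So the
probability that a planar Brownian motion from $w$, stopped on $\partial H_t$, meets this arc
tends to zero. The image of the arc under $g_t-W_t$ starts at $0$, and it either swallows
$Z_t(w)$ or is unbounded. It therefore reaches the circle of radius $|Z_t(w)|$. A Brownian
motion from $Z_t(w)$, stopped on $\R$, meets such a curve with probability at least
$C^{-1}\sin\theta_t(w)$. Hence $\sin\theta_t(w)\to0$.

Since $\eta$ avoids a connected neighborhood of $K$, the hyperbolic diameter of $g_t(K)$ stays
bounded. Thus $h_t$ is univalent, with $h_t'(\infty)=1$, outside a disc with center
$\re g_t(w)$ and radius $C_\eta\im g_t(w)$. The distance from $W_t$ to the center, divided by
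the radius, is $|\cot\theta_t(w)|/C_\eta$ and tends to infinity. Now \eqref{eq:limit} follows
from the area theorem.

By \eqref{eq:limit} and Lemma \ref{lem:action}, $Y_{t_k}\to e^{-\cc I_\psi/6}$ on the event
$E$ that the curve avoids $K$. This event is determined by the curve before time $T$. On the
$\sigma$-field generated by this part of the curve, the absolutely continuous part of
$\PP^\psi$ has density $\lim Y_{t_k}/Y_0$, and the singular part is carried by
$\{\limsup Y_{t_k}=\infty\}$ \cite[Section 4.3]{Dur}. The latter set is disjoint from $E$. On
$E\cap\{T<\infty\}$ the map $\psi$ is conformal in $H_T$, so under both laws the rest of the
curve is an $\mathrm{SLE}_\kappa$ in $H_T$. As $Y_0=\psi'(0)^b$, the case $m=1$ is proved.

For $m>1$ we write $\psi=\psi_2\circ\psi_1$ with $\psi_1=\psi_{s_1\mu_1}$. The coefficient of
$\psi_2$ is bounded by $\frac12$, and in $\HH$ it is supported in the $m-1$ sets
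$\psi_1(K_i)$, $i\ge2$. Accordingly $h_t=h^{(2)}_{\tilde t}\circ h^{(1)}_t$, where $\tilde t$
is now the capacity time of $\psi_1\eta$. We have $d\tilde t=(h^{(1)}_t)'(W_t)^2dt$, and this
remains true after $K_1$ is swallowed, when $h_t^{(1)}$ is a translation. The chain rule
$\Sch(f\circ g)=(\Sch f\circ g)\,g'^2+\Sch g$ then gives
$$
 I_\psi(\eta)=I_{\psi_2}(\psi_1\eta)+I_{\psi_1}(\eta).
$$
Since $\psi'(0)=\psi_2'(0)\psi_1'(0)$, the claim follows by induction, applied to $\psi_2$ and
then to $\psi_1$. Here we may assume $X\ge0$, in which case the formula extends to unbounded
$X$ by monotone convergence.
\end{proof}

\subsection{Deformations in Many Discs}

Fix a closed square $Q\subset\HH$. For a square number $M$, divide $Q$ into $M$ equal squares
with side $\varepsilon$ and centers $w_i$, $i\in[M]=\{1,\dots,M\}$. Given
$\rho\in(0,\frac14)$, a measurable function $\nu$ on $Q$ with $|\nu|\le\frac12$, and
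$A\subset[M]$, we set
\begin{equation}\label{eq:phi}
 D_i=\ol B(w_i,\rho\varepsilon),\qquad E_A=\bigcup_{i\in A}D_i,\qquad
 \varphi_A=\psi_{\nu\one_{E_A}}.
\end{equation}
The next theorem recovers the law of $\gamma$, up to an exponentially small error, from
deformations in which at least half of the discs take part.

\begin{theorem}\label{thm:essential}
There are integers $a_A$, indexed by the sets $A\subset[M]$ with $|A|\ge M/2$ and depending
only on $A$ and $M$, such that $\sum_A|a_A|\le3^M$ and the following holds. For every $L>0$
there are $\rho\in(0,\frac14)$, $\nu_0>0$ and $C<\infty$, all independent of $M$, such that
$$
 \Big|\EE[X(\gamma)]-\sum_{|A|\ge M/2}a_A\,\varphi_A'(0)^b\,\EE[X(\varphi_A^{-1}\gamma)]\Big|
 \le Ce^{-LM}\|X\|_\infty
$$
whenever $\|\nu\|_\infty\le\nu_0$ and $X$ is a bounded measurable function of a curve.
\end{theorem}

\begin{proof}
Assume $\|X\|_\infty\le1$ and put $F(A)=\varphi_A'(0)^b\,\EE[X(\varphi_A^{-1}\gamma)]$. For
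$T\subset[M]$ consider the mixed difference
$$
 d_T=\sum_{U\subset T}(-1)^{|T\setminus U|}F([M]\setminus U).
$$
By M\"obius inversion, $\EE[X(\gamma)]=F(\emptyset)=\sum_Td_T$. We define the $a_A$ by
expanding $\sum_{|T|\le M/2}d_T=\sum_Aa_AF(A)$. Only sets with $|A|\ge M/2$ occur, and
$\sum|a_A|\le\sum_T2^{|T|}=3^M$. It remains to bound $d_T$ for $|T|>M/2$.

Let $q\in(0,1)$, take $\delta$ from Proposition \ref{prop:discs}, choose $\rho$ with
$\vartheta(4\rho)\le\delta$, and let $\nu_0=q/8$. Put $D_i^*=\ol B(w_i,2\rho\varepsilon)$, and
let $S(\eta)$ be the set of $i$ for which $\eta$ meets $D_i^*$. For any $B\subset[M]$, let
$R_i$ be the radius of the largest disc about $\varphi_B(w_i)$ in
$\varphi_B(B(w_i,\varepsilon/2))$. These discs are disjoint, and by (Q4) we have
$\varphi_B(D_i^*)\subset\ol B(\varphi_B(w_i),\delta R_i)$. Hence
\begin{equation}\label{eq:visited}
 \PP\big[S(\varphi_B^{-1}\gamma)=S\big]\le q^{|S|}\qquad\text{for all }S\subset[M].
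\end{equation}

We split $F=\sum_SF_S$, where $F_S$ is defined like $F$ with
$X_S(\eta)=X(\eta)\one_{\{S(\eta)=S\}}$ in place of $X$. Fix $S$ and $B\subset S$. For
$i\notin S$ the map $\varphi_B$ is conformal on $D_i^*$. Let $K_i=\varphi_B(D_i)$, let $O_i$
be the interior of $\varphi_B(D_i^*)$, and let $\mu_i$ be the transport of $\nu\one_{D_i}$ by
$\varphi_B$. If $A\cap S=B$, then $\varphi_A=\psi_\mu\circ\varphi_B$ with
$\mu=\sum_{i\notin S}s_i\mu_i$ and $s_i=\one_A(i)$. Proposition \ref{prop:density} gives
$F_S(A)=f_{S,B}(s)$ for this $s$, where
$$
 f_{S,B}(s)=\varphi_B'(0)^b\,
 \EE\big[X_S(\varphi_B^{-1}\gamma)\,e^{-\cc I(\gamma;s)/6}\big].
$$
On the event $S(\varphi_B^{-1}\gamma)=S$ the curve $\gamma$ avoids all $O_i$. By conformal
invariance $\area_{O_i}(K_i)=4\pi/3$. So Lemma \ref{lem:action} shows that $I(\gamma;s)$ is
holomorphic and bounded by $2M$ on the polydisc $\{|s_i|<4/q,\ i\notin S\}$. By
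\eqref{eq:visited} and (Q3), $f_{S,B}$ is holomorphic there with
$$
 |f_{S,B}|\le Ce^{|\cc|M/3}q^{|S|}.
$$

The terms of $d_T$ that belong to a given pair $(S,B)$ form, up to sign, the mixed difference
of $f_{S,B}$ between the values $0$ and $1$ of the variables $s_i$, $i\in T\setminus S$. The
other variables are equal to $1$. This difference is the integral over
$[0,1]^{T\setminus S}$ of the corresponding mixed derivative. Cauchy's estimate on discs of
radius $1/q$ bounds it by
$$
 Ce^{|\cc|M/3}q^{|S|}q^{|T\setminus S|}\le Ce^{|\cc|M/3}q^{|T|}.
$$
There are $3^M$ pairs $B\subset S$ and $2^M$ sets $T$. Therefore
$$
 \sum_{|T|>M/2}|d_T|\le C\big(6e^{|\cc|/3}\sqrt q\,\big)^M,
$$
and we choose $q$ so that the bracket is at most $e^{-L}$.
\end{proof}

\section{Proof of the Theorem for the Passage Probabilities}\label{sec:proof1}

\subsection{Moving the Marked Points}

Fix $z^0\in\XX_n$ and a closed square $Q\subset\HH$ containing none of the points $z_j^0$. For
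$\tau\in\C^n$, which we identify with $\R^{2n}$, let
$$
 k_\tau(w)=\sum_{j=1}^n\bigg[\bar\tau_j\Big(\frac1{w-z_j^0}-\frac1w\Big)
 +\tau_j\Big(\frac1{w-\ol{z_j^0}}-\frac1w\Big)\bigg],\qquad
 \nu_\tau=-\ol{k_\tau}\quad\text{on }Q.
$$
For small $\tau$ let $\varphi_{A,\tau}$ be the map \eqref{eq:phi} with $\nu=\nu_\tau$. Given
an exponent $p\ge0$, we set
$$
 \Phi_A(z,\tau)=\big(\varphi_{A,\tau}(z_1),\dots,\varphi_{A,\tau}(z_n)\big),\qquad
 J_A(z,\tau)=\varphi_{A,\tau}'(0)^b\prod_j|\varphi_{A,\tau}'(z_j)|^p.
$$

\begin{lemma}\label{lem:admissible}
Fix $\rho$ and $p$. The pairs $(\Phi_A,J_A)$, for all $M$ and all $A\subset[M]$ with
$|A|\ge M/2$, extend to an admissible family on a neighborhood of $(z^0,0)$ in
$\C^{2n}\times\C^{2n}$.
\end{lemma}

\begin{proof}
Write $\nu_\tau\one_{E_A}=\sum_{l=1}^{2n}t_l\mu_l$, where the $t_l$ are the real coordinates
of $\tau$. The $\mu_l$ are bounded independently of $A$ and $M$. For small complex $t_l$, let
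$\varphi$ be the principal solution for $\sum_lt_l(\mu_l+\mu_l^*)$ minus its value at $0$. Off
$Q$ and its mirror image, $\varphi(w)$ is holomorphic in $(w,t)$ by (Q2) and locally bounded
uniformly in $A$ and $M$ by (Q3). It equals $w$ for $t=0$. For real $t$ and $z_j=x_j+iy_j$,
the quantities $\re\varphi(z_j)$, $\im\varphi(z_j)$ and $|\varphi'(z_j)|^2$ equal
$$
 \frac{\varphi(z_j^+)+\varphi(z_j^-)}2,\qquad\frac{\varphi(z_j^+)-\varphi(z_j^-)}{2i},\qquad
 \varphi'(z_j^+)\varphi'(z_j^-),\qquad\text{where }z_j^\pm=x_j\pm iy_j.
$$
These expressions are holomorphic in $x_j$, $y_j$ and $t$. By Cauchy's estimates,
$\varphi'(0)$ and $\varphi'(z_j^\pm)$ are uniformly close to $1$ for small $t$. So $\Phi_A$
and $J_A$ have uniformly bounded holomorphic extensions to a common neighborhood of $(z^0,0)$.

It remains to invert $\partial_\tau\Phi_A(z^0,0)$. By (Q1), the derivative at $0$ of
$\varphi_{A,\tau}(z_j^0)$ in the direction $\tau$ is
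$$
 -\frac1\pi\int_{E_A}\bigg[\nu_\tau(w)\Big(\frac1{w-z_j^0}-\frac1w\Big)
 +\ol{\nu_\tau(w)}\Big(\frac1{\bar w-z_j^0}-\frac1{\bar w}\Big)\bigg]dA(w).
$$
We multiply by $\bar\tau_j$, sum over $j$ and take real parts. With the scalar product of
$\R^{2n}$ this gives
$$
 \big\langle\tau,\partial_\tau\Phi_A(z^0,0)\tau\big\rangle
 =-\frac1\pi\re\int_{E_A}\nu_\tau k_\tau\,dA=\frac1\pi\int_{E_A}|k_\tau|^2\,dA.
$$
For $\tau\ne0$ the rational function $k_\tau$ is not identically zero, since its residue at
$z_j^0$ is $\bar\tau_j$. By compactness of the unit sphere there is $\epsilon>0$ such that
$\{w\in Q:|k_\tau(w)|\le\epsilon\}$ has area at most $\pi\rho^2|Q|/4$ whenever $|\tau|=1$.
Since $|E_A|\ge\pi\rho^2|Q|/2$, the last expression is at least
$\frac14\epsilon^2\rho^2|Q|\,|\tau|^2$. This bounds the inverse independently of $A$ and $M$.
\end{proof}

\subsection{Conclusion for $\Pi$}

We take $L=1$ in Theorem \ref{thm:essential} and $p=0$ in Lemma \ref{lem:admissible}. We
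shrink the neighborhood of $(z^0,0)$ so that $\|\nu_\tau\|_\infty\le\nu_0$ at its real points.
Let $X$ be the indicator that a curve avoids each $z_j$ and passes it on the prescribed side.
Sides are preserved by orientation preserving homeomorphisms of $\ol\HH$ that fix $0$ and
$\infty$. Hence $\EE[X(\varphi_{A,\tau}^{-1}\gamma)]=\Pi(\Phi_A(z,\tau))$, and Theorem
\ref{thm:essential} reads
$$
 \Big|\Pi(z)-\sum_{|A|\ge M/2}a_AJ_A(z,\tau)\,\Pi(\Phi_A(z,\tau))\Big|\le Ce^{-M}.
$$
Since $\Pi$ is a bounded Borel function, Lemma \ref{lem:criterion} shows that it is real
analytic near $z^0$. \qed

\section{Proof of the Theorem for the Green's Functions}\label{sec:proof2}

The function $\widehat G$ is only a limit of expectations. We will stop the limit at a radius
which is exponentially small in $M$, and compensate for the normalization by a large $L$.

\subsection{Almost Round Discs}

Our deformations do not map discs exactly to discs, so we need a variant of Theorem
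\ref{thm:RZ}. Let $\sigma(V)$ denote the first time at which $\gamma$ meets $V$.

\begin{lemma}\label{lem:round}
Let $y$ range over a compact subset of $\XX_n$ and let $C_0\ge1$. For small $r$, let
$r_j\in[r/C_0,C_0r]$ and let $V_j$ be compact sets with
$$
 \ol B\big(y_j,r_j(1-C_0r)\big)\subset V_j\subset\ol B\big(y_j,r_j(1+C_0r)\big).
$$
Then, uniformly in these data,
$$
 \PP[\sigma(V_1)<\dots<\sigma(V_n)<\infty]
 =\widehat G(y)(r_1\cdots r_n)^\Delta+O(r^{n\Delta+\beta}).
$$
\end{lemma}

\begin{proof}
Let $\sigma_j^+\le\sigma(V_j)\le\sigma_j^-$ be the hitting times of the outer and the inner
disc. Call a quantity negligible if it is $O(r^{n\Delta+\beta})$. Choose one of the two discs
for each $j$, and an order $\pi\in S_n$. By Theorem \ref{thm:RZ}, the chosen discs are all hit,
in this order, with probability
$\widehat G(y_{\pi(1)},\dots,y_{\pi(n)})(r_1\cdots r_n)^\Delta$ up to a negligible error. The
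main term does not depend on the choice of discs.

Summing over all orders, we see that it has negligible probability that all $\sigma_j^+$ but
not all $\sigma_j^-$ are finite. For $j\ne k$ we sum instead over the orders in which $j$
precedes $k$. This shows that the difference of the nested events
$$
 \{\sigma_j^+<\sigma_k^-,\ \sigma_l^-<\infty\text{ for }l\ne j\}\supset
 \{\sigma_j^-<\sigma_k^-,\ \sigma_l^-<\infty\text{ for }l\ne j\}
$$
has negligible probability. Outside these exceptional events there are two possibilities.
Either some $\sigma_j^+$ is infinite, or all the times are finite and the intervals
$[\sigma_j^+,\sigma_j^-]$ are pairwise disjoint. In both cases the event in the lemma occurs if
and only if $\sigma_1^-<\dots<\sigma_n^-<\infty$.
\end{proof}

\subsection{Conclusion for $\widehat G$ and $G$}

We keep $z^0$, $Q$ and $\nu_\tau$ from Section \ref{sec:proof1}. This time we take
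$L=1+3n\Delta/\beta$ in Theorem \ref{thm:essential} and $p=\Delta$ in Lemma
\ref{lem:admissible}. After shrinking the neighborhood of $(z^0,0)$, we have
$\|\nu_\tau\|_\infty\le\nu_0$ at its real points, and all $\Phi_A(z,\tau)$ lie in a fixed
compact subset of $\XX_n$. Let $r=r_0e^{-3M/\beta}$ with a small constant $r_0$, and put
$$
 X(\eta)=r^{-n\Delta}\,\one\big\{\eta\text{ hits }\ol B(z_1,r),\dots,\ol B(z_n,r)
 \text{ for the first time in this order}\big\}.
$$
By Theorem \ref{thm:RZ}, $\EE[X(\gamma)]=\widehat G(z)+O(e^{-3M})$.

The maps $\varphi_{A,\tau}$ are univalent on a disc of fixed radius about each $z_j$, and their
derivative at $z_j$ is close to $1$. By Koebe's distortion theorem, the sets
$V_j=\varphi_{A,\tau}(\ol B(z_j,r))$ satisfy the assumption of Lemma \ref{lem:round} with
$y=\Phi_A(z,\tau)$, $r_j=r|\varphi_{A,\tau}'(z_j)|$ and a uniform $C_0$. Hence
$$
 \varphi_{A,\tau}'(0)^b\,\EE[X(\varphi_{A,\tau}^{-1}\gamma)]
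 =J_A(z,\tau)\,\widehat G(\Phi_A(z,\tau))+O(e^{-3M}),
$$
uniformly in $A$, $z$ and $\tau$. Our choice of $L$ gives $e^{-LM}\|X\|_\infty\le Ce^{-M}$. So
Theorem \ref{thm:essential} yields
$$
 \Big|\widehat G(z)-\sum_{|A|\ge M/2}a_AJ_A(z,\tau)\,\widehat G(\Phi_A(z,\tau))\Big|
 \le Ce^{-M}+C3^Me^{-3M}\le2Ce^{-M}.
$$
By Lemma \ref{lem:criterion}, $\widehat G$ is real analytic near $z^0$, and thus on all of
$\XX_n$. The same follows for $G$ by summing over permutations. This completes the proof of
Theorem \ref{thm:main}. \qed

\end{document}
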